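\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\normalfont(\textit{\roman*})}}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\F}{\mathcal F}
\newcommand{\cF}{\overline{\mathcal F}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Tame}{\mathrm{Tame}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Ellis semigroups of tame and null Toeplitz systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

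\begin{abstract}
Glasner and Megrelishvili asked whether a tame action of $\Z$, or of an abelian group, can have an Ellis semigroup that is not first countable. We show that this happens already for a null Toeplitz subshift of amorphic complexity one. More generally, every compact space that embeds in the Ellis semigroup of a tame (resp.\ null) metrizable system of any group embeds in that of a tame (resp.\ null) minimal $\Z$-system. We also realise every infinite countable ordinal as the $\beta$-rank of a tame Toeplitz subshift, and we settle the question for minimal actions of every countable amenable group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ellis semigroup} $E(X)$ of a group action on a compact metrizable space $X$ is the pointwise closure of the acting group in $X^X$. By the dynamical version of the Bourgain--Fremlin--Talagrand dichotomy \cite{GM06}, it either contains a copy of $\beta\N$ or is a separable Rosenthal compactum. In the second case the system is called \emph{tame}.

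Guided by Todor\v{c}evi\'c's trichotomy for Rosenthal compacta \cite{Tod}, Glasner and Megrelishvili \cite{GM22} refined this notion to a hierarchy
\[
\Tame_2\subset\Tame_1\subset\Tame,
\]
where $\Tame_1$ and $\Tame_2$ consist of the systems whose Ellis semigroup is first countable and hereditarily separable, respectively. There are tame systems outside $\Tame_1$, for instance projective actions of linear groups and certain actions on dendrites \cite{GM22,Cod}. Glasner and Megrelishvili asked whether there are such systems for $\Z$ or, more generally, for abelian groups \cite[Question~6.8]{GM22}. The question was recently raised again in \cite[Sec.~7]{DIMST}.

For minimal systems there are reasons to expect rigidity. A tame minimal action of an amenable group is an almost one-to-one extension of its maximal equicontinuous factor \cite{Huang,KL,Gla}. Moreover, Gr\"oger and Krawczyk \cite{GK} proved that a minimal automatic system is tame exactly when it is null, and exactly when its amorphic complexity is at most one. All of these systems lie in $\Tame_1$ (Remark~\ref{rem:automatic}). In this article we use the method of \cite{GK} to show that the rigidity disappears as soon as one leaves the automatic setting. Definitions are recalled in Section~\ref{sec:setup}.

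\begin{introtheorem}\label{thm:A}
There is a binary Toeplitz subshift which is null, has amorphic complexity one, and has an Ellis semigroup that is not first countable. Its maximal equicontinuous factor is the dyadic odometer, and the singular fibres lie over a single orbit.
\end{introtheorem}

Toeplitz subshifts are minimal and null systems are tame, so Theorem~\ref{thm:A} answers the question affirmatively even under these two additional requirements. It is an instance of a general phenomenon: restricting to minimal $\Z$-actions excludes no subspace of an Ellis semigroup.

\begin{introtheorem}\label{thm:B}
For a compact Hausdorff space $K$, the following are equivalent:
\begin{enumerate}
\item $K$ embeds in $E(Y)$ for a tame action of some group on a compact metrizable space $Y$,
\item $K$ is an admissible Rosenthal compactum,
\item $K$ embeds in $E(X)$ for a tame minimal metrizable $\Z$-system $X$.
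\end{enumerate}
Conditions (i) and (iii) remain equivalent if ``tame'' is replaced by ``null'' in both.
\end{introtheorem}

Admissible compacta were introduced in \cite{GM12}, and the implication from (i) to (ii) goes back to that paper. The new part is the realisation in (iii).

A finer invariant from \cite{GM22} is the $\beta$-rank, an ordinal which measures how discontinuous the elements of $E(X)$ are. Codenotti \cite{Cod} realised all countable ranks by tame actions of suitable groups. We realise the infinite ones by minimal $\Z$-subshifts. We also show that no Borel invariant can characterise tameness of Toeplitz subshifts, as amorphic complexity does for automatic systems.

\begin{introtheorem}\label{thm:C}
Let $\mathcal T$ be the class of binary Toeplitz subshifts of amorphic complexity one.
\begin{enumerate}
\item Every infinite countable ordinal is the $\beta$-rank of a tame member of $\mathcal T$.
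\item No Borel set of subshifts meets $\mathcal T$ in exactly its tame members.
\end{enumerate}
\end{introtheorem}

Finally, we determine the amenable groups for which a minimal example exists.

\begin{introtheorem}\label{thm:D}
Let $\Gamma$ be a countable amenable group. If $\Gamma$ has an infinite minimal equicontinuous action on a compact metrizable space, then every admissible compactum embeds in the Ellis semigroup of a tame minimal $\Gamma$-system. Otherwise, every tame minimal $\Gamma$-system is finite. In particular, every countably infinite abelian group has a tame minimal system outside $\Tame_1$.
\end{introtheorem}

The idea we take from \cite{GK} is to study a sequence through its \emph{discrepancy}, that is, through the progressions of difference $k^m$ along which it is not yet constant. Their number governs amorphic complexity. When it grows polynomially, a splitting argument \cite[Lem.~5.1 \& 5.8]{GK} gives nullness. We keep the discrepancy linear, as in \cite[Ex.~5.3]{GK}, but allow an infinite kernel. This leaves room to store an arbitrary countable family of continuous functions in one fibre, where the Ellis semigroup recovers its pointwise closure. The splitting argument survives, with covering estimates in place of the finiteness of the kernel.

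Our systems are semicocycle extensions in the sense of \cite{DD}. The closest earlier constructions are the tame non-null extensions of \cite{KL,FK} and the non-tame Toeplitz subshift with one singular orbit in \cite{FKY}.

Section~\ref{sec:setup} contains the preliminaries. In Section~\ref{sec:construction} we construct the systems and compute their discrepancy, and in Section~\ref{sec:null} we characterise their nullness. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:ellis}, Theorem~\ref{thm:C} in Section~\ref{sec:rank}, and Theorem~\ref{thm:D} in Section~\ref{sec:groups}.

\section{The setup}\label{sec:setup}

\subsection{Families of functions}
Let $\Omega$ be a compact metrizable space and let $\F$ be a family of continuous functions $\Omega\to[0,1]$. We write $\cF$ for its closure in $[0,1]^\Omega$, and $\N=\{0,1,2,\dots\}$.

\begin{definition}
The family $\F$ is \emph{tame} if every sequence in $\F$ has a pointwise convergent subsequence. For $a<b$, functions $f_1,\dots,f_s$ are \emph{$(a,b)$-independent} if for every $I\subset\{1,\dots,s\}$ there is $y\in\Omega$ with $f_i(y)<a$ for $i\in I$ and $f_i(y)>b$ for $i\notin I$. The family is \emph{null} if for all $a<b$ its $(a,b)$-independent subfamilies have bounded size.
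\end{definition}

A compact space is \emph{admissible} if it embeds in $\cF$ for some tame family $\F$. By the Bourgain--Fremlin--Talagrand theorem this agrees with the definition in \cite{GM12}. Passing to a countable norm-dense subfamily does not change $\cF$.

Let $N(\varepsilon,s)$ be the least number such that each of the sets
\begin{equation}\label{eq:sets}
\{(f(y_1),\dots,f(y_s))\mid f\in\F\}
\quad\text{and}\quad
\{(f_1(y),\dots,f_s(y))\mid y\in\Omega\},
\end{equation}
where $y_i\in\Omega$ and $f_i\in\F$ are arbitrary, is covered by $N(\varepsilon,s)$ sets of diameter at most $\varepsilon$ in the maximum norm.

\begin{lemma}\label{lem:covering}
If $\F$ is null, then $\log N(\varepsilon,s)=o(s)$ for every $\varepsilon>0$. Conversely, such a bound for the sets of the second kind in \eqref{eq:sets} implies that $\F$ is null.
\end{lemma}

\begin{proof}
Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH} proved the following. If a class of $[0,1]$-valued functions shatters only sets of bounded size at each pair of levels $a<b$, then the $\varepsilon$-covering numbers of its restrictions to $s$ points are subexponential in $s$. (For $\{0,1\}$-valued classes this is the Sauer--Shelah lemma.) For null $\F$, this applies to the point evaluations, regarded as functions on $\F$. It also applies to $\F$ itself, since a shattered set of $2^r$ points yields $r$ independent functions. For the converse, $s$ functions which are $(a,b)$-independent give $2^s$ vectors at mutual distance greater than $b-a$.
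\end{proof}

\subsection{Tame and null systems}
All phase spaces are compact and metrizable. An action of a group $G$ on $X$ is \emph{tame} if every sequence in $G$ has a subsequence converging pointwise on $X$. It is \emph{null} if $\{\phi\circ g\mid g\in G\}$ is null for every continuous $\phi\colon X\to[0,1]$. It is enough to test a set of functions $\phi$ whose translates separate points. These are standard reformulations of the usual definitions, and null systems are tame; see \cite{GM06,GM12,KL}.

We will use that a point of a compact Hausdorff space has a countable neighbourhood base if and only if it is a $G_\delta$ point.

\subsection{Subshifts and amorphic complexity}
We denote the shift by $T$. A sequence is \emph{Toeplitz} if each of its entries repeats along a full arithmetic progression. A \emph{Toeplitz subshift} is the orbit closure of such a sequence over a finite alphabet. The \emph{Besicovitch pseudometric} $D(x,x')$ is the upper density of $\{i\in\Z\mid x_i\neq x'_i\}$. If a subshift $X$ is totally bounded for $D$, its \emph{amorphic complexity} $\ac(X)$ is the box dimension of $(X,D)$, provided this exists \cite[Thm.~6.5]{FG}.

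We write $\Z_2$ for the dyadic integers and $v$ for the dyadic valuation. If $w_{i_0}$ has the largest valuation $n$ in a finite family $(w_i)$ of nonzero elements of $\Z_2$, then
\begin{equation}\label{eq:ultra}
v(w_i)=\min\{v(w_i-w_{i_0}),n\}\quad\text{for all } i.
\end{equation}

\section{Toeplitz systems with linear discrepancy}\label{sec:construction}

\subsection{The construction}
Let $\F$ be a countable family of continuous functions $\Omega\to[0,1]$ which contains the constants $0$ and $1$. Fix $y_*\in\Omega$ and sequences $(f_j)_{j\in\N}$ in $\F$ and $(y_n)_{n\in\N}$ in $\Omega$ such that:
\begin{itemize}
\item each member of $\F$ equals $f_j$ for infinitely many even $j$,
\item $f_j=0$ for $j\equiv1\pmod 4$ and $f_j=1$ for $j\equiv3\pmod4$,
\item $y_n=y_*$ for even $n$, and every tail of $(y_n)$ is dense in $\Omega$.
\end{itemize}
Put $C=\{0\}\cup\{2^j\mid j\in\N\}$. This is a closed subset of $\Z_2$ whose only accumulation point is $0$.

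\begin{definition}\label{def:system}
For $z\in\Z_2\setminus C$, let $j<n$ be the positions of the two lowest nonzero binary digits of $z$, and set
\[
F(z)=f_j(y_n).
\]
For $z\in\Z_2\setminus\Z$ put $\xi(z)=\bigl(z,(F(z+i))_{i\in\Z}\bigr)$. We let $X=X(\F)$ be the closure of $\xi(\Z_2\setminus\Z)$ in $\Z_2\times[0,1]^\Z$, with $T$ acting by adding $1$ in the first coordinate and shifting the second.
\end{definition}

Let $\pi\colon X\to\Z_2$ be the first projection, and write $x_i$ for the entries of the second coordinate of $x\in X$. The function $F$ is locally constant on $\Z_2\setminus C$. Hence each $\xi(z)$ carries a Toeplitz sequence, and
\begin{equation}\label{eq:coordinates}
x_i=F(\pi(x)+i)\quad\text{whenever}\quad\pi(x)+i\notin C.
\end{equation}
In particular, the fibres over $\Z_2\setminus\Z$ are singletons. Every nonempty closed invariant set projects onto $\Z_2$ and so contains all the points $\xi(z)$. Thus $X$ is minimal, and it is an almost one-to-one extension of its maximal equicontinuous factor $\Z_2$.

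\begin{example}\label{ex:main}
Let $\Omega=\{0,1\}^\N$ and let $\F_0$ consist of $0$ and the indicator functions of the cylinders $[\sigma]$, where $\sigma$ is a finite, possibly empty, word. Two cylinders are nested or disjoint, so no two members of $\F_0$ are independent, and $\F_0$ is null. The closure $\overline{\F_0}$ contains the indicator function of every point of $\Omega$. Each neighbourhood of $0$ contains all but finitely many of these, so $\overline{\F_0}$ is not first countable. The system $X(\F_0)$ will prove Theorem~\ref{thm:A}.
\end{example}

\subsection{Discrepancy}
The function $F$ is constant on every residue class modulo $2^m$ except possibly those of $0,1,2,4,\dots,2^{m-1}$. In the notation of \cite[Def.~5.4]{GK}, our Toeplitz sequences therefore satisfy $\mathrm d_m\leq m+1$.

\begin{proposition}\label{prop:discrepancy}
If $x,x'\in X$ and $v(\pi(x)-\pi(x'))=m<\infty$, then
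\[
2^{-m-6}\leq D(x,x')\leq(m+1)2^{-m}.
\]
Hence $x$ is determined by $(x_i)_{i\in\Z}$. If the members of $\F$ take values in a common finite set, then $X$ is a Toeplitz subshift with $\ac(X)=1$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:coordinates} and the count above. For the lower bound put $g=\pi(x')-\pi(x)$. After exchanging $x$ and $x'$ if necessary, $g\equiv2^m+2^{m+1}\pmod{2^{m+2}}$. Suppose that $v(\pi(x)+i)=j\geq m+2$ and $\pi(x)+i\neq2^j$. Then $x'_i=f_m(y_{m+1})$, while $x_i=0$ if $j\equiv1\pmod4$ and $x_i=1$ if $j\equiv3\pmod4$. So for some $j\in\{m+2,\dots,m+5\}$ the two sequences differ at all such $i$. These $i$ have density $2^{-j-1}\geq2^{-m-6}$.

It follows that $X$ is covered by $2^m$ sets of $D$-diameter at most $(m+1)2^{-m}$, and that it contains $2^m$ points at mutual distance at least $2^{-m-5}$. Its box dimension is thus $1$.
\end{proof}

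\subsection{The singular fibre}
Put $X_0=\pi^{-1}(0)$. The fibre over $b\in\Z$ is $T^bX_0$. By \eqref{eq:coordinates}, points of $X_0$ can differ only at positions in $C$. The $0$th entry takes both values $0$ and $1$ on $X_0$, because $F$ takes both values arbitrarily close to $0$.

\begin{lemma}\label{lem:fibre}
For every $x\in X_0$ there is $y\in\Omega$ such that
\begin{equation}\label{eq:fibre}
x_{2^j}=f_j(y)\quad\text{for all } j\in\N,
\end{equation}
and every $y\in\Omega$ arises in this way.
\end{lemma}

\begin{proof}
Let $x=\lim\xi(z_l)$ with $z_l\to0$, and put $n_l=v(z_l)$. Once $n_l>j$, we have $F(z_l+2^j)=f_j(y_{n_l})$. So any accumulation point $y$ of $(y_{n_l})$ satisfies \eqref{eq:fibre}. Conversely, given $y$, choose $n_l\to\infty$ with $y_{n_l}\to y$ and $z_l\notin\Z$ with $v(z_l)=n_l$. Any accumulation point of $(\xi(z_l))$ satisfies \eqref{eq:fibre}.
\end{proof}

For $f\in\cF$ and $x\in X_0$, set $\hat f(x)=f(y)$ with $y$ as in \eqref{eq:fibre}. This does not depend on the choice of $y$, since $f$ is a pointwise limit of a net of functions $f_j$. By Lemma~\ref{lem:fibre}, the map $f\mapsto\hat f$ embeds $\cF$ in $[0,1]^{X_0}$. Every coordinate function on $X_0$ is a constant, one of the $\hat f_j$, or the function $x\mapsto x_0$.

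\section{Nullness}\label{sec:null}

The goal of this section is the following counterpart of \cite[Lem.~5.1]{GK}. We follow the two-part structure of the proof given there.

\begin{theorem}\label{thm:null}
The system $X(\F)$ is null if and only if the family $\F$ is null.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:discrepancy}, $X$ is null if and only if its coordinate functions form a null family. If they do, then $\F$ is null by Lemma~\ref{lem:fibre}.

Conversely, let $\F$ be null. Fix $a<b$ and $0<\varepsilon<b-a$. By Lemma~\ref{lem:covering} there is $s\geq1$ with
\[
M:=s^2\lceil1/\varepsilon\rceil N(\varepsilon,s)<2^s.
\]
Suppose that the coordinate functions indexed by a set $S\subset\Z$ of size $3s$ are $(a,b)$-independent. As the defining inequalities are strict, all witnesses can be taken of the form $\xi(z)$ with $z\in\Z_2\setminus\Z$.

We first split $S$ as in \cite[Lem.~5.8]{GK}. Starting from $\Z$, pass repeatedly from a class modulo $2^{m-1}$ to a subclass modulo $2^m$ which contains at least half of its points of $S$. Stop as soon as at most $2s$ points remain. The resulting class contains at least $s$ points of $S$ and misses at least $s$. After translating $S$, we obtain subsets
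\[
S_1\subset S\cap2^m\Z\quad\text{and}\quad S_2\subset S\setminus2^m\Z,
\]
each of size $s$. We claim that each of the sets
\begin{enumerate}[(a)]
\item $\{(F(z+i))_{i\in S_1}\mid z\in\Z_2\setminus\Z,\ z\notin2^m\Z_2\}$,
\item $\{(F(z+i))_{i\in S_2}\mid z\in\Z_2\setminus\Z,\ z\in2^m\Z_2\}$
\end{enumerate}
is covered by $M$ sets of diameter at most $\varepsilon$.

Call an assignment of one of the conditions ``$<a$'' and ``$>b$'' to each index a \emph{pattern}. A set of diameter at most $\varepsilon$ realises at most one pattern. So the claim gives a pattern on $S_1$ not realised in (a), and a pattern on $S_2$ not realised in (b). No $z$ realises both at once, which contradicts independence. It remains to prove the claim.

For (a), put $j=v(z)<m$ and $w_i=z+i-2^j$. For $i\in S_1$ we have $v(z+i)=j$, so $F(z+i)=f_j(y_{v(w_i)})$. Let $w_{i_0}$ have the largest valuation $n$, and put $I=\{i\in S_1\mid v(i-i_0)\geq n\}$. By \eqref{eq:ultra},
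\[
F(z+i)=\begin{cases}f_j(y_n)&\text{for } i\in I,\\ f_j(y_{v(i-i_0)})&\text{for } i\notin I.\end{cases}
\]
For given $i_0$ the possible sets $I$ are nonempty and nested, so there are at most $s^2$ pairs $(i_0,I)$. Fix one. The entries in $I$ are all equal to a single number in $[0,1]$. The others are the values of a member of $\F$ at a fixed list of at most $s$ points. Hence $\lceil1/\varepsilon\rceil N(\varepsilon,s)$ sets suffice for this pair.

For (b), put $i'=i-2^{v(i)}$ and $w_i=z+i'$. For $i\in S_2$ we have $v(z+i)=v(i)$, so $F(z+i)=f_{v(i)}(y_{v(w_i)})$. Let $w_{i_0}$ have the largest valuation $n$, and put $I=\{i\in S_2\mid v(i'-i_0')\geq n\}$. Now \eqref{eq:ultra} gives
\[
F(z+i)=\begin{cases}f_{v(i)}(y_n)&\text{for } i\in I,\\ f_{v(i)}(y_{v(i'-i_0')})&\text{for } i\notin I.\end{cases}
\]
Again there are at most $s^2$ pairs $(i_0,I)$. Such a pair determines the entries outside $I$. The entries in $I$ are the values of a fixed list of at most $s$ members of $\F$ at one point. Hence $N(\varepsilon,s)$ sets suffice for each pair, and the claim follows.
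\end{proof}

\section{The Ellis semigroup}\label{sec:ellis}

We next show that $E(X)$ contains $\cF$ and inherits its main properties.

\begin{theorem}\label{thm:ellis}
Let $X=X(\F)$. Then:
\begin{enumerate}
\item $\cF$ embeds in $E(X)$,
\item $X$ is tame if and only if $\F$ is tame,
\item $E(X)$ is first countable if and only if $\cF$ is first countable.
\end{enumerate}
\end{theorem}

For $p\in E(X)$ there is a unique $g\in\Z_2$ with $\pi(px)=\pi(x)+g$ for all $x$, and $g$ depends continuously on $p$. Let $E_g$ be the set of elements corresponding to $g$. It is a closed $G_\delta$ subset of $E(X)$.

Since the fibres over $\Z_2\setminus\Z$ are singletons, $p\in E_g$ is determined by its restriction to $\pi^{-1}(\Z-g)$. For $g\notin\Z$ this set is countable, so $E_g$ is metrizable. For $g\in\Z$ we have $E_g=T^gE_0$. Elements of $E_0$ commute with $T$, so restriction to $X_0$ is an embedding of the compact space $E_0$.

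\begin{lemma}\label{lem:E0}
\leavevmode
\begin{enumerate}
\item Let $p\in E_0$, $p\neq\mathrm{id}$. On $X_0$, the function $x\mapsto(px)_i$ is constant for $i\neq0$. For $i=0$ it is constant or equal to $\hat f$ for some $f\in\cF$.
\item For every $f\in\cF$ there is a unique $p_f\in E_0$ such that, for all $x\in X_0$,
\[
(p_fx)_0=\hat f(x),\qquad(p_fx)_{2^l}=f_l(y_*)\ \ (l\in\N),\qquad(p_fx)_i=F(i)\ \ (i\notin C).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $p$ as the limit of a net $T^t$ with $t\neq0$. Then $t\to0$ in $\Z_2$. An integer $i\neq0$ is not an accumulation point of $C$, so eventually $t+i\notin C$, and then $x\mapsto x_{t+i}$ is constant on $X_0$. Each function $x\mapsto x_t$ is constant or one of the $\hat f_j$, which gives the assertion for $i=0$.

For (ii), take a net of even $j\to\infty$ with $f_j\to f$, and let $p_f$ be an accumulation point of the net $T^{2^j}$. Then $p_f\in E_0$. For $x\in X_0$ we have $x_{2^j}=\hat f_j(x)\to\hat f(x)$. If $j>l$, then
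\[
x_{2^j+2^l}=f_l(y_j)=f_l(y_*).
\]
If $i\notin C$, then eventually $x_{2^j+i}=F(2^j+i)=F(i)$. Uniqueness holds because elements of $E_0$ are determined on $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellis}]
By Lemma~\ref{lem:E0}, the map $f\mapsto p_f$ is continuous and injective, which proves (i).

If $X$ is tame, then $\F$ is tame by Lemma~\ref{lem:fibre}. Conversely, let $\F$ be tame and let $(t_l)$ be a sequence of integers. We may assume that $t_l\to g$ in $\Z_2$. If $\pi(x)+g\notin\Z$, then $T^{t_l}x$ converges to the unique point over $\pi(x)+g$. The remaining points $x$ lie in countably many fibres, each of which is a singleton or a translate of $X_0$. On each such fibre the coordinate functions form a tame family. A diagonal argument over these fibres and over $i\in\Z$ gives a subsequence along which every $x_{t_l+i}$ converges. This proves (ii).

One direction of (iii) follows from (i). Suppose that $\cF$ is first countable. Let $L\subset[0,1]^{X_0}$ consist of the constants, the functions $\hat f$ with $f\in\cF$, and the function $x\mapsto x_0$. As a finite union of compact first countable sets, $L$ is first countable. By Lemma~\ref{lem:E0}, $E_0$ embeds in $L^\Z$. So every $E_g$ is first countable. Since $E_g$ is a $G_\delta$ set, every point of $E(X)$ is a $G_\delta$ point.
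\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $X=X(\F_0)$ with $\F_0$ as in Example~\ref{ex:main}. The assertions follow from Section~\ref{sec:construction} and Theorems~\ref{thm:null} and~\ref{thm:ellis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition (iii) clearly implies (i). If $K$ embeds in $\cF$ with $\F$ tame, we may assume that $\F$ is countable and contains $0$ and $1$. Theorem~\ref{thm:ellis} then gives (iii).

Now let a group $G$ act on $Y$, and choose continuous functions $\phi_r\colon Y\to[0,1]$, $r\in\N$, which separate points. On $\Omega=Y\times(\N\cup\{\infty\})$ put
\[
h_p(y,r)=2^{-r}\phi_r(py),\qquad h_p(y,\infty)=0\qquad(p\in E(Y)).
\]
The map $p\mapsto h_p$ is a homeomorphism of $E(Y)$ onto the closure of the family $\F=\{h_g\mid g\in G\}$ of continuous functions. If $Y$ is tame, then so is $\F$. Thus (i) implies (ii).

If $Y$ is null, then so is $\F$, by Lemma~\ref{lem:covering}. Indeed, the points $(y,r)$ with $2^{-r}\leq\varepsilon$ contribute a single set to the covering, and each of the finitely many other $r$ contributes subexponentially many. Pass to a countable norm-dense subfamily and add the constants $0$ and $1$. Theorems~\ref{thm:null} and~\ref{thm:ellis} give a null minimal $\Z$-system whose Ellis semigroup contains $E(Y)$.
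\end{proof}

Theorem~\ref{thm:ellis} also yields examples inside $\Tame_1$.

\begin{example}
Order $\Omega=\{0,1\}^\N$ lexicographically. Let $g_\sigma$ equal $0$ to the left of the cylinder $[\sigma]$, $1/3$ on it, and $2/3$ to its right. Put $\F_1=\{g_\sigma\}_\sigma\cup\{0,1\}$. The closure of $\F_1$ consists of monotone functions with finitely many values. Each of them is determined, among all monotone functions, by its values on a countable set. So $X(\F_1)\in\Tame_1$. The coding which sends $0$ and $2/3$ to $0$, and $1/3$ and $1$ to $1$, maps $X(\F_1)$ onto $X(\F_0)$ for matching enumerations. Hence $\Tame_1$ is not closed under factors, even among Toeplitz subshifts.
\end{example}

\begin{example}
Let $\Omega$ be the disjoint union of $\{0,1\}^\N$ and $\N\cup\{\infty\}$. For $y\in\{0,1\}^\N$ put $u_y(n)=2^{-n}y_n$ and $u_y(\infty)=0$. Let $\F$ consist of $0$, $1$ and the functions $(\mathbf 1_{[\sigma]},u_{\sigma0^\infty})$. Its closure is obtained by adding the functions $(0,u_y)$ and $(\mathbf 1_{\{y\}},u_y)$, which form the Alexandroff duplicate of the Cantor set. Restriction to $\N\cup\{\infty\}$ maps $\cF$ to a metrizable space with countable fibres, so $\cF$ is first countable. Thus $X(\F)$ is a minimal $\Z$-system in $\Tame_1\setminus\Tame_2$ whose Ellis semigroup contains the duplicate; compare \cite[Question~7.3]{DIMST}.
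\end{example}

\begin{remark}\label{rem:automatic}
The system in Theorem~\ref{thm:A} cannot be automatic. Consider an infinite tame system generated by a primitive substitution of constant length, and pass to the pure base. By \cite[Prop.~5.6 \& Thm.~5.9]{GK}, the digit expansions of the nonconstant columns form a regular language of polynomial growth. So only countably many fibres over the maximal equicontinuous factor are singular, and all fibres are finite. Both properties pass to the original system, which is a finite suspension. As above, every $E_g$ is then metrizable, and the system lies in $\Tame_1$.
\end{remark}

\section{Ranks and descriptive complexity}\label{sec:rank}

Let $\Phi$ be a function with finitely many values on a compact metrizable space. The \emph{derivative} of a closed set $A$ is obtained by removing the points near which $\Phi|_A$ is constant. Iterate this operation, starting from the whole space and taking intersections at limit stages. The least ordinal at which the result is empty is denoted by $\beta(\Phi)$. For a tame subshift $X$, the \emph{$\beta$-rank} of \cite{GM22} is
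\[
\beta(X)=\sup\{\beta(\Phi_{p,R})\mid p\in E(X),\ R\in\N\},
\quad\text{where}\quad\Phi_{p,R}(x)=((px)_i)_{|i|\leq R}.
\]

\begin{lemma}\label{lem:rank}
Let $\F$ be tame and $\{0,1\}$-valued, and put $\alpha=\sup\{\beta(\hat f)\mid f\in\cF\}$. If $\alpha$ is infinite, then $\beta(X(\F))=\alpha$.
\end{lemma}

\begin{proof}
The restriction of $\Phi_{p_f,0}$ to the closed set $X_0$ is $\hat f$, so $\beta(X)\geq\alpha$.

For the upper bound, let $p\in E_g$, $\Phi=\Phi_{p,R}$ and $B=C-g+\{-R,\dots,R\}$. By \eqref{eq:coordinates}, the first derivative of $X$ lies in $\pi^{-1}(B)$. If $g\notin\Z$, this set is homeomorphic to $B$, which has finitely many accumulation points. Then $\beta(\Phi)\leq3$.

If $g\in\Z$, composing with $T^{-g}$ and enlarging $R$ reduces us to $g=0$, and we may assume $p\neq\mathrm{id}$. By Lemma~\ref{lem:E0}, $\Phi$ is constant on each fibre $T^bX_0$ with $|b|>R$. Every $b\in B$ with $|b|>R$ is isolated in $B$. So the second derivative lies in the finitely many fibres $T^bX_0$ with $|b|\leq R$. On each of them, $\Phi$ has at most one nonconstant entry, and it has the form $\hat f\circ T^{-b}$. Hence $\beta(\Phi)\leq2+\alpha=\alpha$.
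\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
All the systems below belong to $\mathcal T$ by Proposition~\ref{prop:discrepancy}.

(i) Let $\alpha$ be an infinite countable ordinal. Choose ordinals $\gamma_l\geq1$, $l\in\N$, with $\sup_l(\gamma_l+1)=\alpha$. Let $\Omega$ be the one-point compactification of the disjoint union of the ordinal spaces $\Omega_l=[0,\omega^{\gamma_l}]$. Let $\F$ consist of $1$ and all continuous $\{0,1\}$-valued functions supported in a single $\Omega_l$. This family is countable, and it is tame because $\Omega$ is countable. Its closure consists of $1$ and all $\{0,1\}$-valued functions supported in a single $\Omega_l$. Since $\F$ separates points, \eqref{eq:fibre} defines a continuous surjection $q\colon X_0\to\Omega$, and $\hat f=f\circ q$.

Let $f$ be supported in $\Omega_l$. Write $A_\delta$ for the $\delta$th derivative of $X_0$ with respect to $\hat f$, and $\Omega_l^{(\delta)}$ for the $\delta$th Cantor--Bendixson derivative of $\Omega_l$. By induction, $q(A_\delta)\subset\Omega_l^{(\delta)}$ for $\delta\geq1$. Therefore $\beta(\hat f)\leq\gamma_l+1$.

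Now let $f(y)$ be the parity of the Cantor--Bendixson rank of $y\in\Omega_l$. We show by induction that $q(A_\delta)\supset\Omega_l^{(\delta)}$. Limit stages follow from compactness. A point $y\in\Omega_l^{(\delta+1)}$ is a limit of points of $\Omega_l^{(\delta)}$ at which $f$ differs from $f(y)$. Lift these points to $A_\delta$ and take an accumulation point of the lifts. It lies over $y$ and belongs to $A_{\delta+1}$. Thus $\beta(\hat f)=\gamma_l+1$, and Lemma~\ref{lem:rank} gives $\beta(X(\F))=\alpha$.

(ii) Order the set $\N^{<\N}$ of finite sequences by extension, and let $\Omega$ be the compact space of its chains. For $\sigma\in\N^{<\N}$, let $e_\sigma(y)=1$ if $\sigma\in y$ and $e_\sigma(y)=0$ otherwise. For a tree $\tau\subset\N^{<\N}$ put
\[
\F_\tau=\{0,1\}\cup\{e_\sigma\mid\sigma\in\tau\}.
\]
Along an infinite branch of $\tau$, no subsequence of the functions $e_\sigma$ converges pointwise, as one sees by evaluating at the chain formed by every second term. If $\tau$ is well-founded, then by Ramsey's theorem every infinite set of nodes contains an infinite antichain, along which $e_\sigma\to0$. So $X(\F_\tau)$ is tame if and only if $\tau$ is well-founded.

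Fix the sequence $(y_n)$ and an enumeration $(f_j)$ for the full tree. For a general $\tau$, replace $e_\sigma$ by $0$ whenever $\sigma\notin\tau$. For fixed $z\notin\Z$, the Toeplitz sequence $(F(z+i))_i$ then depends continuously on $\tau$. Hence its orbit closure $X(\F_\tau)$ is a Borel function of $\tau$, where subshifts carry the Hausdorff metric. Since the set of well-founded trees is not Borel \cite{Kec}, the assertion follows.
\end{proof}

\section{Other acting groups}\label{sec:groups}

The proof of Theorem~\ref{thm:ellis} uses little about $\Z_2$. For a general compact group we replace the positions of the two lowest digits by two distances. We make no claim about nullness in this generality.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A tame minimal action of an amenable group is an almost one-to-one extension of its maximal equicontinuous factor \cite{Gla}. If that factor is finite, then so is the system. This proves the second assertion. The last assertion follows from the first and Example~\ref{ex:main}, since a countably infinite abelian group embeds in the compact group $(\mathbf R/\Z)^\N$.

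For the first assertion, let $H$ be the Ellis semigroup of the given equicontinuous action. It is an infinite compact metrizable group. Replacing $\Gamma$ by its image, we may assume that $\Gamma=\{\delta_0,\delta_1,\dots\}$ is a dense subgroup of $H$. Fix a bi-invariant metric $d$ and write $|z|=d(z,e)$. Let $\F$ be a countable tame family containing $0$ and $1$, with $(f_j)$ and $(y_n)$ as in Section~\ref{sec:construction}. We will embed $\cF$.

Take a sequence $\gamma_j\to e$ in $\Gamma\setminus\{e\}$ and put $r_j=|\gamma_j|$. By passing to subsequences we arrange that:
\begin{itemize}
\item each $\delta\in\Gamma$ commutes either with all but finitely many $\gamma_j$ or with only finitely many,
\item $10r_{j+1}<r_j$,
\item $10r_{j+1}<d(\delta^{-1}\gamma_j\delta,\gamma_j)$ whenever $\delta\in\{\delta_0,\dots,\delta_j\}$ does not commute with $\gamma_j$.
\end{itemize}
Choose a continuous $\psi\colon\mathbf R\to[0,1]$ supported in $[1/2,3/2]$ with $\psi(1)=1$, and set
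\[
F(z)=\sum_{j<n}f_j(y_n)\,\psi\bigl(d(z,\gamma_j)/r_n\bigr).
\]
The summands have disjoint supports, which accumulate only on $C=\{e\}\cup\{\gamma_j\mid j\in\N\}$. So $F$ is continuous on $H\setminus C$.

Let $X\subset H\times[0,1]^\Gamma$ be the closure of the set of points $(z,(F(\gamma z))_{\gamma\in\Gamma})$ with $z\notin\Gamma$, and let $\pi\colon X\to H$ be the projection. The group acts by $\pi(\delta x)=\delta\pi(x)$ and $(\delta x)_\gamma=x_{\gamma\delta}$. As before, $x_\gamma=F(\gamma\pi(x))$ whenever $\gamma\pi(x)\notin C$. Hence the fibres over $H\setminus\Gamma$ are singletons, and $X$ is minimal.

For fixed $j$ and all $w$ sufficiently close to $e$,
\begin{equation}\label{eq:radial}
F(\gamma_jw)=\sum_{n>j}f_j(y_n)\,\psi(|w|/r_n),
\end{equation}
and at most one term is nonzero. Let $X_e=\pi^{-1}(e)$. As in Lemma~\ref{lem:fibre}, for every $x\in X_e$ there is $(t,y)\in[0,1]\times\Omega$ with $x_{\gamma_j}=tf_j(y)$ for all $j$. Every pair $(1,y)$ occurs, since the dense set $H\setminus\Gamma$ contains points arbitrarily close to each $\gamma_n$. So $\hat f(x)=tf(y)$ defines an embedding $f\mapsto\hat f$ of $\cF$ in $[0,1]^{X_e}$.

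The coordinate functions on $X_e$ are constants, the functions $\hat f_j$, and $x\mapsto x_e$. They form a tame family. If a sequence in $\Gamma$ converges to $g\in H$, it converges at every $x\in X$ with $g\pi(x)\notin\Gamma$. The other points lie in countably many fibres, each a singleton or a translate of $X_e$. The diagonal argument from Theorem~\ref{thm:ellis} shows that $X$ is tame.

Finally, let $f\in\cF$ and take a net of even $j\to\infty$ with $f_j\to f$. If $\pi(x)\notin\Gamma$, then $\gamma_jx\to x$. Otherwise $x=\delta x'$ with $\delta\in\Gamma$ and $x'\in X_e$. For $\gamma\in\Gamma$ we then have
\[
(\gamma_jx)_\gamma=x'_{\eta w_j},\quad\text{where}\quad\eta=\gamma\delta,\quad w_j=\delta^{-1}\gamma_j\delta,\quad|w_j|=r_j.
\]
There are four cases.
\begin{itemize}
\item If $\eta\notin C$, this coordinate tends to $F(\eta)$.
\item If $\eta=\gamma_i$, it eventually equals $f_i(y_*)$, by \eqref{eq:radial}.
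\item If $\eta=e$ and eventually $w_j=\gamma_j$, it tends to $\hat f(x')$.
\item If $\eta=e$ and eventually $w_j\neq\gamma_j$, then eventually $d(w_j,\gamma_j)>10r_{j+1}$. Together with $|w_j|=r_j$, this places $w_j$ outside $C$ and outside the support of every summand of $F$. So the coordinate is eventually $0$.
\end{itemize}
Thus the net $\gamma_j$ converges to an element $p_f\in E(X)$ which depends continuously on $f$. Taking $\gamma=\delta=e$ shows that $p_f$ determines $\hat f$. Hence $f\mapsto p_f$ embeds $\cF$ in $E(X)$.
\end{proof}

\end{document}
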